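\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\Op}{{\mathscr{O}\mathrm{p}_\infty}}
\newcommand{\Opast}{{\mathscr{O}\mathrm{p}^\ast_\infty}}
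\newcommand{\nonu}{\mathrm{nu}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BM}{\mathrm{B}M}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\DZ}{\mathrm{D}(\mathbf{Z})}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\title{Units and spaces of maps between operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horel, Krannich, and Kupers proved that spaces of maps between operads of little cubes are unchanged when the $0$-ary operations are deleted. We characterise the reduced $\infty$-operads that can replace $E_d$ as the source in their theorem, in terms of Quillen homology. We deduce the theorem for all simply connected reduced operads whose Betti numbers obey a growth bound, and show that this bound is sharp. We also prove it for the tensor product of $E_1$ with an arbitrary $\infty$-operad.
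\end{abstract}

\maketitle

Deleting the $0$-ary operations of an $\infty$-operad $\cP$ leaves its \emph{non-unitary part} $\cP^\nonu$, so for any other $\infty$-operad $\cO$ there is a comparison map
\begin{equation}\label{eq:main}
(-)^\nonu\colon \Map_\Op(\cP,\cO)\lra\Map_\Op(\cP^\nonu,\cO^\nonu).
\end{equation}
Horel, Krannich, and Kupers \cite[Theorems A and 1.4]{HKK} studied this map for the operad $\cP=E_d$ of little $d$-cubes with $d\ge1$. They showed that it is always \emph{$0$-coconnected}, that is, an inclusion of path components. They also showed that it is an equivalence if $\cO$ is \emph{quasi-unitalising}, which means that $\Mul_\cO(\varnothing,c)$ is non-empty and $\Mul_\cO(c,c)$ is connected for every colour $c$; an example is $\cO=E_{d'}$. Their proof builds on Lurie's theorem about quasi-unital $E_d$-algebras \cite[5.4.4.5]{HA}, and the case $d=1$ goes back to Muro \cite{Muro}. In this note we determine which property of $E_d$ is responsible for their result.

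We call $\cP$ \emph{reduced} if it has one colour and $\cP(0)$ and $\cP(1)$ are contractible, and \emph{(simply) connected} if all the spaces $\cP(k)$ are. Our first result characterises the reduced operads for which the theorem holds. It involves the derived indecomposables, or Quillen homology, $Q(A)$ of a $\cP^\nonu$-algebra $A$ (see Section~\ref{sec:indec}).

\begin{atheorem}\label{thm:A}
The following conditions on a reduced $\infty$-operad $\cP$ are equivalent.
\begin{enumerate}
\item The map \eqref{eq:main} is $0$-coconnected for every $\infty$-operad $\cO$.
\item For every $\cP^\nonu$-algebra $A$ in a stable presentably $\cP$-monoidal $\infty$-category with unit $\one$, the projection induces an equivalence $Q(A\times\one)\to Q(A)$.
\end{enumerate}
They imply that \eqref{eq:main} is an equivalence for $\cO=E_{d'}$ and all $d'\ge1$. If $\cP$ is simply connected, then they are also equivalent to each of the following.
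\begin{enumerate}[resume]
\item The map \eqref{eq:main} is an equivalence for every quasi-unitalising $\infty$-operad $\cO$.
\item For all $n\ge0$, the map $Q(\bfZ^n\times\bfZ)\to Q(\bfZ^n)$ is an equivalence in $\DZ$. Here $\bfZ^n$ has the zero multiplication and the last factor $\bfZ$ has its usual one.
\end{enumerate}
\end{atheorem}

The second result shows that these conditions follow from Betti numbers alone. For a prime field $\bfF$ we consider the growth rates
\[\gamma_i(\cP;\bfF)\coloneqq\limsup_{k\to\infty}\big(\dim H_i(\cP(k);\bfF)\big)^{1/k}.\]

\begin{atheorem}\label{thm:B}\leavevmode
\begin{enumerate}
\item Let $\cP$ be a simply connected reduced $\infty$-operad such that, for every prime field $\bfF$, its $\bfF$-Betti numbers are finite and $\gamma_i(\cP;\bfF)/i\to0$ as $i\to\infty$. Then \eqref{eq:main} is $0$-coconnected for all $\cO$, and is an equivalence if $\cO$ is quasi-unitalising.
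\item For every $\varepsilon>0$ there is a simply connected reduced operad $\cP$ of finite complexes, with $\gamma_i(\cP;\bfF)\le1+\varepsilon i$ for all $i$ and $\bfF$, for which both conclusions of \textup{(i)} fail. The second one fails for $\cO=\cP$.
\end{enumerate}
\end{atheorem}

In particular, $(-)^\nonu$ is fully faithful on the operads in (i). These include every simply connected reduced operad whose Betti numbers grow polynomially with the arity. For $d\ge3$, examples are any such operad with the Betti numbers of $E_d$, the Postnikov truncations of $E_d$, Kontsevich's operad $k\mapsto(S^{d-1})^{\binom k2}$, and finite products of these.

The third result concerns operads that need not be reduced or connected. By additivity \cite[5.1.2.2]{HA}, the case $\cK=E_{d-1}$ is the theorem of \cite{HKK}.

\begin{atheorem}\label{thm:C}
Let $\cP=E_1\otimes\cK$ be the Boardman--Vogt tensor product of $E_1$ with any $\infty$-operad $\cK$. Then \eqref{eq:main} is $0$-coconnected for all $\cO$, and is an equivalence if $\cO$ is quasi-unitalising.
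\end{atheorem}

\begin{remark*}\leavevmode
\begin{enumerate}
\item Theorem~\ref{thm:refined} characterises condition (iii) of Theorem~\ref{thm:A} for all reduced operads, and Theorem~\ref{thm:fibres} is a version of Theorem~\ref{thm:B}(i) that allows fundamental groups.
\item The positive results extend to operads with an $\infty$-groupoid of colours, such as framed variants (see Section~\ref{sec:framed}). We do not characterise the admissible sources among all coloured operads.
\item Theorem~\ref{thm:C} is the closest to earlier work: Lurie's proof of \cite[5.4.4.5]{HA} also adjoins a unit and reduces to $E_1$ by additivity. The proof of Theorem~\ref{thm:B} adapts the contractibility of the Ran space \cite[3.4.1]{BD}. Related statements are known for the automorphisms of rationalised $E_d$-operads \cite[Section 7]{FW} and for factorisation algebras \cite[Appendix C.7]{GLC}. Condition (iv) of Theorem~\ref{thm:A} resembles a Koszul dual of being a homotopy fixed point of operadic twisting \cite{DW}; we neither prove nor use such a comparison.
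\end{enumerate}
\end{remark*}

\section{Theorem \ref{thm:A} and a refinement}

Throughout this section $\cP$ is reduced and $\cN\coloneqq\cP^\nonu$. An $\infty$-operad is \emph{unital} if its spaces of $0$-ary operations are contractible.

\subsection{Epimorphisms of operads}
Since $(-)^\nonu$ is a colocalisation \cite[Section 1.1]{HKK}, we may identify \eqref{eq:main} with restriction along $\cN\to\cP$. Let $\Opast$ be the $\infty$-category of one-coloured operads. The functor $\Opast\to(\Op)_{*/}$ is fully faithful, and its right adjoint takes the full suboperad on the marked colour \cite[Lemma 2.6 and its proof]{HKK}. Thus \eqref{eq:main} is a map over the space of colours of the target, and its maps on fibres have the form
\begin{equation}\label{eq:one}
\Map_\Opast(\cP,\cO)\lra\Map_\Opast(\cN,\cO)
\end{equation}
for one-coloured $\cO$. It therefore suffices to study \eqref{eq:one}. Condition (i) of Theorem~\ref{thm:A} says that $\cN\to\cP$ is an epimorphism in $\Op$, or equivalently in $\Opast$.

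A map of spaces is \emph{acyclic} if its fibres have the integral homology of a point. A space is \emph{hypoabelian} if its fundamental groups have no non-trivial perfect subgroups. We use the following facts \cite{HH,Raptis}. Acyclic maps are epimorphisms of spaces and are closed under finite products. Any map to a hypoabelian space extends along any acyclic map. An acyclic map that is injective on fundamental groups is an equivalence. A homology isomorphism with simply connected target is acyclic.

\begin{lemma}\label{lem:acyclic}
Let $\cU\to\cP$ be a map in $\Opast$ that is acyclic in each arity. Then it is an epimorphism, and a map $\cU\to\cO$ extends to $\cP$ if all $\cO(k)$ are hypoabelian.
\end{lemma}

\begin{proof}
One-coloured operads are the models of a multi-sorted algebraic theory. Hence $\Opast$ is a full subcategory of an $\infty$-category of space-valued functors, and the values of the functor attached to an operad are the finite products of its spaces of operations \cite[5.5.9]{HTT}. In this functor category $\cU\to\cP$ is pointwise acyclic, so it is an epimorphism. The pushout $\cO\to\cO\sqcup_\cU\cP$, taken in the functor category, is pointwise an epimorphism that admits a retraction. It is thus an equivalence, which gives the extension.
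\end{proof}

\subsection{Derived indecomposables}\label{sec:indec}
Let $\cC$ be a stable presentably $\cP$-monoidal $\infty$-category, that is, a $\cP$-algebra in presentable stable $\infty$-categories. Each $\mu\in\cP(k)$ gives a functor $\otimes_\mu\colon\cC^k\to\cC$. For an operad $\cG$ over $\cP$, we write $\Alg_\cG(\cC)$ for the $\infty$-category of $\cG$-algebras in $\cC$ over $\cP$. We need two results of Lurie.
\begin{itemize}
\item If $\cG$ is unital, then $\Alg_\cG(\cC)\to\Alg_{\cG^\nonu}(\cC)$ has a left adjoint $A\mapsto A_+$ with underlying object $A\oplus\one$. It induces an equivalence $\Alg_{\cG^\nonu}(\cC)\simeq\Alg_\cG(\cC)_{/\one}$ whose inverse takes augmentation ideals \cite[5.4.4.8, 5.4.4.10]{HA}.
\item The forgetful functor identifies the stabilisation of $\Alg_\cN(\cC)$ with $\cC$ \cite[7.3.4.7]{HA}.
\end{itemize}
We write $Q\colon\Alg_\cN(\cC)\rightleftarrows\cC\colon\triv$ for the resulting adjunction $\Sigma^\infty\dashv\Omega^\infty$. The algebra $\triv(W)$ has underlying object $W$, and for symmetric monoidal $\cC$ it is $W$ with the zero multiplication. The functor $Q$ commutes with colimit-preserving $\cP$-monoidal functors, because $\triv$ commutes with their right adjoints.

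For an augmented $\cP$-algebra $B$ and $W\in\cC$, set
\[\Der_\cG(B,W)\coloneqq\Map_{\Alg_\cG(\cC)_{/\one}}(B,\triv(W)_+).\]
If $\cG$ is one-coloured and unital, then augmented $\cG$-algebras are monadic over $\cC$ via the augmentation ideal. The monad is \cite[3.1.3]{HA}
\[T_\cG(V)=\bigoplus_{k\ge1}\ \colim_{\mu\in\cG(k)_{h\Sigma_k}}\otimes_\mu(V,\dots,V).\]
For an $\cN$-algebra $A$, the bar resolution then shows that $\Der_\cG(A_+,-)$ is corepresented by
\begin{equation}\label{eq:bar}
Q_\cG(A)\coloneqq\big|[p]\mapsto T_\cG^p(A)\big|,
\end{equation}
naturally in $\cG$. Note that $Q_\cP=Q$.

For a $\cP$-algebra $B$, the counit and the augmentation give an equivalence $B_+\simeq B\times\one$, as one sees on underlying objects. If $B=A_+$, then the augmentation ideal of $B_+\to B\to\one$ is $A\times\one$. By adjunction, the restriction map
\begin{equation}\label{eq:der}
\Der_\cP(A_+,W)\lra\Der_\cN(A_+,W)
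\end{equation}
is therefore obtained by applying $\Map_\cC(-,W)$ to $Q(A\times\one)\to Q(A)$. In particular, $\Der_\cN(\one,W)\simeq\Map_\cC(Q(\one),W)$.

\subsection{Statement and proof of a refinement of Theorem \ref{thm:A}}
The labels (i)--(iv) refer to the conditions in Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:refined}
Let $\cP$ be a reduced $\infty$-operad.
\begin{enumerate}[(a)]
\item Conditions \textup{(i)} and \textup{(ii)} are equivalent. If $\cP$ is simply connected, they are equivalent to \textup{(iv)}.
\item If \textup{(ii)} holds, then \eqref{eq:main} is an equivalence for every quasi-unitalising $\cO$ with hypoabelian spaces of operations.
\item Condition \textup{(iii)} holds if and only if \textup{(ii)} holds and \eqref{eq:main} is an equivalence for all reduced $\cO$ with $1$-truncated spaces of operations.
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{thm:A}. Indeed, the spaces $E_{d'}(k)$ are hypoabelian, since pure braid groups are iterated extensions of free groups. Moreover, the last condition in (c) only depends on the arity-wise truncation $\tau_{\le1}\cP$. For simply connected $\cP$ this agrees with $\tau_{\le1}E_3$, so the condition holds by \cite[Theorem 1.4]{HKK}.

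The proof uses a factorisation
\[\cN\lra\cR\lra\cU\lra\cP.\]
Let $\cR\in\Opast$ be the enveloping operad of the one-point $\cN$-algebra (cf.~\cite{BM}). Its universal property is that extending $\cN\to\cO$ to $\cR$ amounts to giving a map $*\to\cO(0)$ of $\cN$-algebras in spaces. The space $\cR(0)$ is the given algebra, so $\cR$ is unital. Put $M\coloneqq\cR(1)$. We write $\BM$ for the $\infty$-category of colours of $\cR$, and $|\BM|$ for its classifying space. The functor $E_0\otimes-$ is the localisation onto unital operads \cite[Section 2.3.1]{HA}, so we can form the pushout
\[\cU\coloneqq\cR\sqcup_{E_0\otimes\BM}E_0.\]
Unital operads are closed under colimits (loc.\,cit.). On them, passing to colours preserves colimits, because it has the right adjoint $(-)^\sqcup$ \cite[2.4.3.9]{HA}. Hence $\cU$ is reduced. The universal properties show that
\begin{equation}\label{eq:U}
\Map_\Opast(\cU,\cO)\simeq\Map_\Opast(\cN,\cO)\quad\text{for reduced }\cO,
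\end{equation}
and this provides the map $\cU\to\cP$.

\begin{proposition}\label{prop:linear}
Assume that \textup{(ii)} holds, or that $\cP$ is simply connected and \textup{(iv)} holds. Then $Q(\bfZ)=0$ in $\DZ$, the space $|\BM|$ is acyclic, and $\cU\to\cP$ is acyclic in each arity.
\end{proposition}

\begin{proposition}\label{prop:idem}
Assume that $Q(\bfZ)=0$ in $\DZ$. Then $\cP(2)\neq\varnothing$. Moreover, let $Y$ be a connected $\cN$-algebra in spaces such that all maps $\mu(y,\dots,y,-,y,\dots,y)\colon Y\to Y$, for operations $\mu$ of $\cN$ and $y\in Y$, are homotopic to the identity. Then the space $\Map_\cN(*,Y)$ of algebra maps is contractible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:refined} assuming Propositions~\ref{prop:linear} and \ref{prop:idem}]
Assume (i), so that $\cP\sqcup_\cN\cP\to\cP$ is an equivalence. The functor $\cG\mapsto\Alg_\cG(\cC)$ turns pushouts into pullbacks. Hence $\Alg_\cP(\cC)\to\Alg_\cN(\cC)$ is a monomorphism of $\infty$-categories, and so is $0$-coconnected on mapping spaces. It follows that \eqref{eq:der} is $0$-coconnected for all $W$. The map \eqref{eq:der} for $W$ is obtained by looping the one for $\Sigma W$, so it is an equivalence. This proves (ii), of which (iv) is a special case.

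For the converse, let $\varphi\colon\cN\to\cO$ be a map in $\Opast$. Call $u\in\cO(0)$ a \emph{quasi-unit} for $\varphi$ if all operations $\varphi(\mu)(u,\dots,u,-,u,\dots,u)\in\cO(1)$ are homotopic to the identity. Any extension of $\varphi$ to $\cP$ sends $\cP(0)$ to quasi-units. If there is a $\mu\in\cP(2)$, then two quasi-units satisfy $u\simeq\varphi(\mu)(u,u')\simeq u'$. In this case the quasi-units, if there are any, form a path component $Y\subset\cO(0)$. This is an $\cN$-subalgebra of the kind considered in Proposition~\ref{prop:idem}.

Now assume the hypothesis of Proposition~\ref{prop:linear}. Both maps $\BM\to|\BM|\to*$ are epimorphisms of $\infty$-categories, since the first is a localisation and the second is acyclic. Left adjoints and pushouts preserve epimorphisms, so $\cR\to\cU$ is one. By Lemma~\ref{lem:acyclic}, so is $\cU\to\cP$. The fibre of \eqref{eq:one} over $\varphi$ is therefore a union of components of the space $\Map_\cN(*,\cO(0))$ of extensions to $\cR$. It is either empty or contained in $\Map_\cN(*,Y)$, which is contractible by Proposition~\ref{prop:idem}. This proves (i), and hence (a).

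Suppose in addition that $\cO$ is quasi-unitalising. Then every $0$-ary operation is a quasi-unit, so $Y=\cO(0)$, and $\varphi$ extends to $\cR$ by Proposition~\ref{prop:idem}. To extend it to $\cU$, we need the resulting functor $\BM\to\Alg_{E_0}(\cO)$ to factor through a point. Its target is a left fibration with fibre $\cO(0)$ over the $\infty$-category of colours of $\cO$. The latter is a simply connected $\infty$-groupoid, since $\cO(1)$ is connected. So $\Alg_{E_0}(\cO)$ is a connected $\infty$-groupoid whose fundamental group is a quotient of $\pi_1\cO(0)$. This group is abelian, because $\cO(0)$ is an $H$-space. As $|\BM|$ is acyclic, the factorisation exists. Thus
\begin{equation}\label{eq:extends}
\text{every map from $\cN$ to a quasi-unitalising $\cO\in\Opast$ extends to $\cU$.}
\end{equation}
Together with Lemma~\ref{lem:acyclic}, this gives (b).

If both conditions in (c) hold, then \eqref{eq:U} and the Yoneda lemma show that $\tau_{\le1}\cU\to\tau_{\le1}\cP$ is an equivalence. The arity-wise acyclic map $\cU\to\cP$ is then an equivalence, and (iii) follows from (i) and \eqref{eq:extends}.

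It remains to show that (iii) implies (i). First, (iii) forces $\cP(2)\ne\varnothing$. Otherwise $\cP\simeq E_0$, and (iii) fails for the operad with two $0$-ary operations and no other operation except the identity. Given $\psi\colon\cP\to\cO$ in $\Opast$, let $\cO'\subset\cO$ consist of the components hit by $\psi$. This is a quasi-unitalising suboperad. By the uniqueness of quasi-units, every extension of $\psi|_\cN$ to $\cP$ lands in $\cO'$. So the fibre of \eqref{eq:one} over $\psi|_\cN$ is the same for $\cO$ as for $\cO'$, and it is contractible by (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We take $\cC=\Fun(X,\DZ)$ with Day convolution, for one of two $\cP$-algebras $X$.
\begin{itemize}
\item Under hypothesis (ii), let $X=\bigsqcup_{w\ge0}\cP(w)_{h\Sigma_w}$ be free on a point, and let $V=\bfZ$.
\item Under hypothesis (iv), let $X=\mathbf N$, and let $V=\bfZ^n$ for any $n\ge1$.
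\end{itemize}
In both cases $\cC$ is a product of categories indexed by weights $w\ge0$, the tensor products add weights, and the factor of weight $1$ is $\DZ$. We place $V$ in weight $1$ and put $A=\triv(V)$. Then $Q(A\times\one)\to Q(A)$ is an equivalence. In the second case this follows from (iv), because summing over the weights is a conservative, colimit-preserving, symmetric monoidal functor.

\emph{Step 1.} The map $Q(\one)\to Q(0)=0$ is a retract of $Q(A\times\one)\to Q(A)$, so $Q(\one)=0$ in $\cC$. The inclusion $\DZ\to\cC$ of weight $0$ is $\cP$-monoidal and preserves colimits, so $Q(\bfZ)=0$.

\emph{Step 2.} As $\cR$ is unital, $\one$ is the initial $\cR$-algebra \cite[3.2.1.8]{HA}, so there is a functor $\Alg_\cR(\cC)\to\Alg_\cN(\cC)_{\one/}$. Maps $\one\to B$ of $\cN$-algebras in $\cC$ correspond to maps $*\to\Map_\cC(\one,B)$ of $\cN$-algebras in spaces. The universal property of $\cR$, applied to $\cC$ and to $\Fun([1],\cC)$, thus shows that this functor is an equivalence. We obtain a fibre sequence
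\[\Der_\cR(A_+,W)\lra\Der_\cN(A_+,W)\lra\Der_\cN(\one,W),\]
whose base is contractible by Step 1. Since \eqref{eq:der} is an equivalence, so is $Q_\cR(A)\to Q_\cP(A)$. In weight $1$, the monad $T_\cR$ is $M\otimes-$, and $M$ acts on $V$ through $\cP(1)\simeq*$. By \eqref{eq:bar}, the weight $1$ part of $Q_\cR(A)\to Q_\cP(A)$ is therefore the projection $|\BM|\otimes V\to V$. Hence $|\BM|$ is acyclic.

\emph{Step 3.} The definition of $\cU$ gives
\[\Alg_\cU(\cC)\simeq\Alg_\cR(\cC)\times_{\Fun(\BM,\cC_{\one/})}\cC_{\one/}.\]
On mapping spaces, the diagonal $\cC_{\one/}\to\Fun(\BM,\cC_{\one/})$ has the form $Y\to\Map(|\BM|,Y)$, where $Y$ is a fibre of a map of infinite loop spaces. Such a $Y$ has abelian fundamental groups, so this map is an equivalence by Step 2. Hence $\Alg_\cU(\cC)\to\Alg_\cR(\cC)$ is fully faithful. Consequently $Q_\cR(A)\simeq Q_\cU(A)$, and $Q_\cU(A)\to Q_\cP(A)$ is an equivalence.

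\emph{Step 4.} Both $\cU$ and $\cP$ are reduced. Let $k\ge2$, and assume inductively that $\cU(j)\to\cP(j)$ is acyclic for $j<k$. Then the summands of $T_\cU$ and $T_\cP$ of arity less than $k$ agree. For $\cG\in\{\cU,\cP\}$ and an object $Y$ concentrated in positive weights, the weight $k$ part of $T_\cG(Y)$ is the sum of
\begin{itemize}
\item the weight $k$ part of $Y$,
\item terms of arities $1<j<k$, which only involve the parts of $Y$ of weight less than $k$, and
\item the summand of arity $k$, evaluated on the weight $1$ part of $Y$.
\end{itemize}
Let $K_p$ be the weight $k$ part of the cofibre of $T^p_\cU(A)\to T^p_\cP(A)$. By induction on $p$, this map is an equivalence in weights less than $k$, and the $p$ iterated degeneracies $K_1\to K_p$ induce an equivalence $K_1^{\oplus p}\simeq K_p$. The normalised complex of $K_\bullet$ is thus concentrated in simplicial degree $1$, so $|K_\bullet|\simeq\Sigma K_1$. By Step 3 we get $K_1=0$.

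Now $K_1$ is the cofibre of the map between the summands of arity $k$ of $T_\cU(V)$ and $T_\cP(V)$. In the first case it is a local system on $\cP(k)_{h\Sigma_k}$ whose stalks are the shifted reduced chains of the fibres of $\cU(k)\to\cP(k)$. So this map is acyclic. In the second case we take $n=k$. Then $V^{\otimes k}$ has $\bfZ[\Sigma_k]$ as a summand, so $K_1$ has the cofibre of $C_*(\cU(k))\to C_*(\cP(k))$ as a summand. Hence $\cU(k)\to\cP(k)$ is a homology isomorphism with simply connected target, and is again acyclic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:idem}]
If $\cP(2)$ is empty, then so is $\cP(k)$ for all $k\ge2$, and $Q(\bfZ)=\bfZ$. Thus $\cP(2)\neq\varnothing$. It follows that $Y$ is an $H$-space, hence simple, and that every operation induces the sum on its homotopy groups.

Postnikov truncation preserves products, so $Y$ is the limit of the $\cN$-algebras $\tau_{\le m}Y$. The fibre of $\Map_\cN(*,\tau_{\le m}Y)\to\Map_\cN(*,\tau_{\le m-1}Y)$ over a given map is $\Map_\cN(*,Y')$, where $Y'$ is the fibre of $\tau_{\le m}Y\to\tau_{\le m-1}Y$ over that map. We may therefore assume that $Y$ is a $K(\pi,m)$ with $\pi$ abelian and $m\ge1$, on whose homotopy group the operations induce the sum.

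For such a space let $K(Y)\coloneqq\tau_{\le m+1}(\Sigma Y)$, where $\Sigma$ is the unreduced suspension. This is a $K(\pi,m+1)$ with two marked points, the poles. By the Hurewicz theorem, the natural map from $Y$ to the space of paths between the poles is an equivalence. The functor $K$ preserves finite products of such spaces, as one checks on $\pi_{m+1}$. So $K(Y)$ is an $\cN$-algebra, the poles are algebra maps, and $Y\simeq*\times_{K(Y)}*$ as $\cN$-algebras. It thus suffices to show that $\Map_\cN(*,K(Y))$ is contractible.

Either pole makes $K(Y)$ an $\cN$-algebra in pointed Eilenberg--Mac\,Lane spaces of degree $m+1$. The $\infty$-category of these spaces is equivalent to the category of abelian groups. So the algebra $K(Y)$ is determined by the fact that its operations induce the sum on $\pi$. Another algebra with this property is the fibre over $1$ of $\Omega^\infty(\triv(\pi[m+1])_+)\to\bfZ$, pointed by its unit. Hence
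\[\Map_\cN(*,K(Y))\simeq\Der_\cN(\bfZ,\pi[m+1])\simeq\Map_{\DZ}(Q(\bfZ),\pi[m+1])\simeq*.\qedhere\]
\end{proof}

\section{Theorem \ref{thm:B} and a variant}

Until Section~\ref{sec:example}, $\cP$ is a connected reduced operad and $\cN=\cP^\nonu$. We index operations by finite sets and write $n$ for $\{1,\dots,n\}$. For $n\ge1$, let $F_n(S)$ be the fibre, over a fixed point, of the map $\cP(n\sqcup S)\to\cP(n)$ that inserts the $0$-ary operation at the inputs in $S$. This map has a section up to homotopy, so $F_n(S)$ is connected.

\begin{theorem}\label{thm:fibres}
Suppose that for all $n\ge1$, $i\ge0$, and prime fields $\bfF$, the number $\dim H_i(F_n(k);\bfF)$ is bounded by a polynomial in $k$. Then $\cP$ satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:A}.
\end{theorem}

For $\cP=E_d$ with $d\ge2$, the space $F_n(k)$ is a configuration space of $k$ points in $\mathbf R^d$ with $n$ punctures. Its Poincar\'e polynomial is $\prod_{j=n}^{n+k-1}(1+jt^{d-1})$. So the theorem applies to all products $E_{d_1}\times\dots\times E_{d_r}$ with $d_1,\dots,d_r\ge2$.

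\subsection{Ran spaces}
The monoidal envelope $\Env(\cP)$ has finite sets as objects and mapping spaces $\bigsqcup_{f\colon S\to T}\prod_{t\in T}\cP(f^{-1}t)$. Let $\cD\subset\Env(\cP)$ be the subcategory of non-empty sets and morphisms over surjections. Its homotopy category is the category $\Sur$ of non-empty finite sets and surjections. Operadic composition makes $F_n$ a contravariant functor on $\Env(\cP)$, and we set
\[\Ran_n\coloneqq\colim_{S\in\cD^\op}F_n(S).\]

\begin{proposition}\label{prop:ran}
Under the hypothesis of Theorem~\ref{thm:fibres}, $\Ran_n$ is acyclic for all $n\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fibres} assuming Proposition~\ref{prop:ran}]
Let $\cC$ be as in Section~\ref{sec:indec} and let $A\in\Alg_\cN(\cC)$. Consider the map of $\cN$-algebras
\begin{equation}\label{eq:split}
A\sqcup\one\lra A\times A_+
\end{equation}
which is $(\id,\text{inclusion})$ on $A$ and $(0,\text{unit})$ on $\one$. We claim that it is an equivalence. Both sides preserve sifted colimits in $A$, so we may assume that $A=T_\cP(V)$ is free.

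For any $\cN$-algebra $B$, the coproduct $A\sqcup B$ is the operadic left Kan extension of the pair $(V,B)$ along the map to $\cN$ from the coproduct of the trivial operad and $\cN$. By \cite[Section 3.1.3]{HA}, its underlying object is the colimit of $\otimes_\mu(V,\dots,V,B,\dots,B)$ over the $\infty$-category of triples $(n,S,\mu\in\cN(n\sqcup S))$, naturally in $B$. The morphisms permute the first $n$ inputs and apply morphisms of $\Env(\cN)$ to $S$. Separating the triples with $S=\varnothing$ from the others gives a natural splitting $A\sqcup B\simeq A\oplus T'(B)$ with $T'(0)=0$. Naturality for $\one\to0$ shows that the first component of \eqref{eq:split} is the projection $A\oplus T'(\one)\to A$. So we need the second component to restrict to an equivalence $T'(\one)\to A_+$.

The object $A_+$ is the colimit of $\otimes_\mu(V,\dots,V)$ over $\bigsqcup_{n\ge0}\cP(n)_{h\Sigma_n}$. The diagram defining $T'(\one)$ is pulled back from this one along the functor that inserts the $0$-ary operation at the inputs in $S$, and $T'(\one)\to A_+$ is the induced map on colimits. As $\cC$ is stable, it suffices that the maps
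\[\colim_{S\in\cD^\op}\cP(n\sqcup S)\lra\cP(n)\]
are acyclic. For $n\ge1$ the fibre is $\Ran_n$. For $n=0$ the source is the colimit of a representable presheaf, so it is contractible. This proves the claim.

Now consider the composition
\[Q(A)\oplus Q(\one)\simeq Q(A\sqcup\one)\xrightarrow{\ \simeq\ }Q(A\times A_+)\xrightarrow{\ a\ }Q(A\times\one)\xrightarrow{\ b\ }Q(A)\oplus Q(\one),\]
where $a$ is induced by the augmentation and $b$ by the projections. The composition is the identity, and $a$ has a section induced by the unit. So $a$ and $b$ are equivalences for all $A$. The map $Q(A_+)\to Q(\one)$ is a retract of $a$, so it is an equivalence too. For $A=\one$ we have $A_+\simeq\one\times\one$, and $b$ identifies this last map with a projection $Q(\one)\oplus Q(\one)\to Q(\one)$. Hence $Q(\one)=0$. That $b$ is an equivalence is now condition (ii).
\end{proof}

\subsection{Polynomial functors}
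Fix a prime field $\bfF$. Let $L$ be a functor from $\Fin_*^\op$ to $\bfF$-vector spaces, and write $L(S)$ for its value on $S_+$. For $B\subset S$, collapsing $S\setminus B$ to the base point induces an idempotent $\pi_B$ of $L(S)$, and $\pi_B\pi_{B'}=\pi_{B\cap B'}$. These idempotents give the cross-effect decomposition \cite{Pirashvili}
\[L(S)=\bigoplus_{Y\subset S}\bar L(Y),\]
in which $\pi_B$ is the projection onto the summands with $Y\subset B$, and $\bar L(Y)$ only depends on the set $Y$. The functor $L$ is \emph{polynomial} if $\bar L(Y)=0$ for all large $Y$. We have $\dim L(k)=\sum_j\binom kj\dim\bar L(j)$. So if $L$ has finite-dimensional values, then it is polynomial if and only if $\dim L(k)$ is bounded by a polynomial in $k$.

\begin{lemma}\label{lem:vanish}
If $L$ is polynomial and $L(\varnothing)=0$, then the derived colimit $H_*(\Sur^\op;L)$ of its restriction to $\Sur^\op$ vanishes.
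\end{lemma}

\begin{proof}
For a non-empty finite set $T$ and a subset $A\subset T$, define $p_A\colon(S\times T)_+\to S_+$ by sending $(s,t)$ to $s$ if $t\in A$, and to the base point otherwise. This is natural in $S$. The functor $-\times T$ and the transformation $p_A^*\colon L\to L(-\times T)$ thus induce an endomorphism $m_{T,A}$ of $H_*(\Sur^\op;L)$.

A surjection $g\colon T'\to T$ gives a natural transformation $-\times T'\to-\times T$ of endofunctors of $\Sur$, and $p_A\circ(\id\times g)_+=p_{g^{-1}A}$. Hence $m_{T',g^{-1}A}=m_{T,A}$. Mapping $T$ onto a point shows that $m_{T,T}=\id$. Mapping $T$ onto $\{0,1\}$ shows that $m_{T,A}=m_{\{0,1\},\{1\}}$ whenever $\varnothing\ne A\ne T$. Also $m_{T,\varnothing}=0$, since $L(\varnothing)=0$.

Choose $T$ of odd cardinality such that $\bar L(Y)=0$ for $|Y|\ge|T|$. We have $p_A^*=\pi_{S\times A}\,p_T^*$. The operator $\sum_{A\subset T}(-1)^{|A|}\pi_{S\times A}$ vanishes on the summand $\bar L(Y)$ of $L(S\times T)$ unless $Y$ surjects onto $T$, and in that case $\bar L(Y)=0$. Therefore $\sum_A(-1)^{|A|}m_{T,A}=0$. As $|T|$ is odd, the terms with $\varnothing\neq A\ne T$ cancel. This leaves $\id=0$.
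\end{proof}

We need two families of such functors. Homology is taken with coefficients in $\bfF$.

First, $H_*(\cP)$ is an operad in graded vector spaces whose degree $0$ part is the unital commutative operad. So $H_i\cP\colon S\mapsto H_i(\cP(S))$ is a functor on $\Fin_*^\op$: a map $f\colon S_+\to T_+$ sends an operation $x$ to the operation
\[(f^*x)\big((a_s)_{s\in S}\big)=\Big(\prod_{f(s)=+}a_s\Big)\cdot x\Big(\big(\textstyle\prod_{f(s)=t}a_s\big)_{t\in T}\Big).\]

Second, since $\cP$ is reduced and connected, the undercategory $\Env(\cP)_{\{n\}/}$ of the one-element set $\{n\}$ has homotopy category $\Fin_*$. Send an object $\{n\}\to T$ to the fibre of $\cP((n-1)\sqcup T)\to\cP(n)$. This defines a contravariant functor that restricts to $F_n$ along $S\mapsto\{n\}\sqcup S$. So $H_iF_n$ is a functor on $\Fin_*^\op$ as well.

In both cases the restriction to $\Sur^\op$ is induced by the action of $\cD$. The functor is constant for $i=0$, and it vanishes on $\varnothing$ for $i>0$.

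\begin{proof}[Proof of Proposition~\ref{prop:ran}]
It suffices to show that $\Ran_n$ has the $\bfF$-homology of a point for every prime field $\bfF$. Let $H$ be the graded linear category with
\[H(S,T)=H_*(\cD(S,T))=\bigoplus_{f\colon S\twoheadrightarrow T}\ \bigotimes_{t\in T}H_*(\cP(f^{-1}t)).\]
Its degree $0$ subcategory is $H_0=\bfF[\Sur]$. Writing the colimit as a two-sided bar construction gives a first-quadrant spectral sequence
\[E^2=\mathrm{Tor}^H(H_*F_n,\bfF)\Longrightarrow H_*(\Ran_n),\]
where $\bfF$ is the constant covariant functor.

By hypothesis, each $H_iF_n$ is polynomial. So is $H_i\cP$, because $\cP(k)$ is a retract of $\cP(k+1)\simeq F_1(k)$. As $\Sur$ has a terminal object, Lemma~\ref{lem:vanish} gives
\[H_*F_n\otimes^{\mathbf L}_{H_0}\bfF\simeq\bfF\qquad\text{and}\qquad H_*\cP\otimes^{\mathbf L}_{H_0}\bfF\simeq\bfF.\]
Disjoint union identifies $\Sur^T$ with $\Sur_{/T}$. Thus $H(-,T)$ is the derived left Kan extension, along $(\Sur^\op)^T\to\Sur^\op$, of the external tensor power of $H_*\cP$. It follows that $H(-,T)\otimes^{\mathbf L}_{H_0}\bfF\simeq\bfF^{\otimes T}=\bfF$. In other words, the canonical map $H\otimes^{\mathbf L}_{H_0}\bfF\to\bfF$ of $H$-modules is a quasi-isomorphism. Therefore
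\[H_*F_n\otimes^{\mathbf L}_H\bfF\simeq H_*F_n\otimes^{\mathbf L}_{H_0}\bfF\simeq\bfF,\]
so the $E^2$-page consists of a single $\bfF$ in bidegree $(0,0)$.
\end{proof}

\subsection{Growth of Betti numbers}
The hypothesis of Theorem~\ref{thm:B}(i) in fact forces polynomial growth, because of the following gap in the possible growth rates.

\begin{lemma}\label{lem:gap}
Suppose that $H_i\cP$ is not polynomial, and that $i$ is minimal with this property. Then $i\geq1$ and $\gamma_{ri}(\cP;\bfF)\ge r$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Write $L_a=H_a\cP$. As $L_0$ is constant, we have $\bar L_0(Y)=0$ for $Y\ne\varnothing$, and $i\ge1$. Choose $\rho$ such that $\bar L_a(Y)=0$ whenever $a<i$ and $|Y|>\rho$. Fix $r$ and a point $\nu\in\cP(r)$. Let $j>r\rho$ be one of the infinitely many numbers with $\bar L_i(j)\ne0$, and let $S$ have $rj$ elements.

Let $\lambda$ be an unordered partition of $S$ into $r$ blocks of size $j$. Composition with $\nu$, for some ordering of the blocks, and insertion of the $0$-ary operation give maps
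\[\prod_{B\in\lambda}\cP(B)\xrightarrow{\ m_\lambda\ }\cP(S)\xrightarrow{\ q_\lambda\ }\prod_{B\in\lambda}\cP(B)\]
whose composition is homotopic to the identity. Choose non-zero classes $x_B\in\bar L_i(B)$ and put $x_\lambda\coloneqq(m_\lambda)_*(\bigotimes_Bx_B)$. Let $\xi_\lambda\colon L_{ri}(S)\to\bigotimes_B\bar L_i(B)$ be $(q_\lambda)_*$ followed by the projection. Then $\xi_\lambda(x_\lambda)\ne0$.

We claim that $\xi_\lambda(x_{\lambda'})=0$ for any other such partition $\lambda'=\{B'_1,\dots,B'_r\}$. Pick a block $B\in\lambda$ that is not in $\lambda'$. The $B$-component of $q_\lambda m_{\lambda'}$ factors through the map $\prod_a\cP(B\cap B'_a)\to\cP(B)$ given by composition with $\nu$. The image of the latter in $L_i(B)$ is spanned by products $y_1\cdots y_r$ of classes $y_a\in\bar L_{i_a}(Y_a)\subset L_{i_a}(B\cap B'_a)$ with $\sum_a i_a=i$. Such a product is fixed by $\pi_Y$ for $Y=\bigcup_aY_a$. If it is non-zero, then $Y\ne B$: either some $i_a$ equals $i$, and then $Y\subset B\cap B'_a$, or all $i_a$ are less than $i$, and then $|Y|\le r\rho<j$. So the product projects to zero in $\bar L_i(B)$, which proves the claim.

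The classes $x_\lambda$ are thus linearly independent, and $\dim H_{ri}(\cP(rj))\ge(rj)!/(r!\,j!^r)$. The $rj$-th root of the right-hand side tends to $r$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
By Lemma~\ref{lem:gap}, each Betti number $b_i(\cP(k))$ is bounded by a polynomial in $k$. Since $\cP(n)$ is simply connected, the Serre spectral sequence gives
\[b_i(F_n(k))\le b_i(\cP(n+k))+\sum_{r=2}^{i+1}b_r(\cP(n))\,b_{i+1-r}(F_n(k)).\]
By induction on $i$, the hypothesis of Theorem~\ref{thm:fibres} holds. Now apply Theorem~\ref{thm:A}.
\end{proof}

\subsection{Sharpness}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
A \emph{marking} of a finite set $S$ is an ordered pair or triple of disjoint non-empty subsets of $S$. We call these subsets its \emph{entries} and their union its \emph{support}. Two markings are \emph{compatible} if their supports are disjoint, or if the support of one lies in a single entry of the other. No marking is compatible with itself.

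For a pointed set $X$, let $\cP_X(S)$ be the set of families of pairwise compatible markings of $S$, each labelled by an element of $X\setminus\{*\}$. This is functorial in $X$, by discarding the markings whose label becomes the base point. For a map $g\colon S\to T$ we define
\[\cP_X(T)\times\prod_{t\in T}\cP_X(g^{-1}t)\lra\cP_X(S)\]
as follows: take the preimages of the markings of $T$, discard those with an empty entry, and add the markings of the fibres. The resulting markings are pairwise compatible, and this defines a reduced operad in sets. Applying the construction levelwise to the simplicial sphere $X=S^m$, with $m\ge2$, gives a reduced simplicial operad $\cP$.

The space $\cP(k)$ is a subcomplex of a finite product of $m$-spheres. It has one cell of dimension $rm$ for each compatible family of $r$ markings, so it is simply connected. The at most $3r$ entries of such a family are pairwise nested or disjoint. The family is determined by the pattern of these inclusions together with the function that assigns to each element the smallest entry containing it, if there is one. Hence there are at most $C_r(3r+1)^k$ such families, with $C_r$ independent of $k$. This gives $\gamma_i(\cP;\bfF)\le1+3i/m$, and we choose $m\ge3/\varepsilon$.

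Replacing each triple $(A_1,A_2,A_3)$ by the pair $(A_1,A_2)$, with the same label, preserves compatibility. It commutes with composition along surjections $g$, since no marking is discarded in that case. So it defines an endomorphism $\theta$ of $\cP^\nonu$. Consider the sphere $S^m\to\cP(3)$ that corresponds to the marking $(\{1\},\{2\},\{3\})$. Inserting the $0$-ary operation at the third input sends it to the constant map. If we apply $\theta$ first, we instead obtain the inclusion of a summand of $\cP(2)=S^m\vee S^m$. Any endomorphism of $\cP$ commutes with this insertion up to homotopy, so $\theta$ is not in the image of \eqref{eq:main} for $\cO=\cP$. Thus condition (iii) of Theorem~\ref{thm:A} fails, and hence so does condition (i).
\end{proof}

\section{Theorem \ref{thm:C} and further coloured sources}

\subsection{Tensor products with $E_1$}
Let $\cP=E_1\otimes\cK$. This is unital because $E_1\simeq E_0\otimes E_1$, and each of its colours is equivalent to one coming from $\cK$. A map $\varphi\colon\cP^\nonu\to\cO$ yields an $E_1^\nonu$-algebra $A_c$ in $\cO$ for each colour $c$ of $\cK$. Call $\varphi$ \emph{quasi-unital} if each $A_c$ has a quasi-unit $u_c$, and if $\varphi(q)(u_{c_1},\dots,u_{c_k})\simeq u_c$ for each operation $q\colon(c_1,\dots,c_k)\to c$ of $\cK$ with $k\ge1$. Quasi-units are unique up to homotopy, and in a quasi-unitalising $\cO$ every $0$-ary operation of the right colour is one. So in that case every $\varphi$ is quasi-unital, and Theorem~\ref{thm:C} follows from the next result.

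\begin{theorem}\label{thm:tensor}
For $\cP=E_1\otimes\cK$ and any $\cO$, the map \eqref{eq:main} is an equivalence onto the components of the quasi-unital maps.
\end{theorem}

The proof needs a lemma about the symmetric monoidal $\infty$-category $\cA=\Alg_{E_1}(\cC)$, where $\cC$ is presentably symmetric monoidal. It is an instance of the familiar relation between homological epimorphisms and epimorphisms of associative algebras (see e.g.~\cite{Bambozzi}). As before, $(-)_+$ denotes the left adjoint of \cite[5.4.4.8]{HA}, which exists without assuming stability and adds the unit as a summand.

\begin{lemma}\label{lem:epi}
Let $B_1,\dots,B_k\in\cA$, and put $B=\bigotimes_iB_i$ and $X=\bigotimes_i(B_i)_+$. Let $\pi\colon X\to B$ be the tensor product of the counits, $\iota\colon B\to X$ that of the inclusions, and $e\colon\one\to X$ the image of the unit of $B$ under $\iota$. For any $Y\in\cA$, the map $\pi^*\colon\Map_\cA(B,Y)\to\Map_\cA(X,Y)$ is $0$-coconnected, and it hits all maps that send $e$ to the unit of $Y$ up to homotopy.
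\end{lemma}

\begin{proof}
First, $\iota$ is a section of $\pi$ in right $X$-modules. To see this it suffices to treat $k=1$ and the universal algebra $B$, which lives in presheaves on $\Env(E_1)$. There all tensor products of copies of $B$ and $B_+$ are presheaves of sets, so the claim is the ordinary fact that $B$ is an ideal of $B_+$. It follows that $\iota\pi\colon X\to X$ is left multiplication by $e$.

Let $\cM$ be the $\infty$-category of right $Y$-modules, which is left-tensored over $\cC$. For a left $X$-module $L$ in $\cM$, the unit map $\pi\otimes_XL\colon L\to B\otimes_XL$ has the section $\iota\otimes_XL$ on underlying objects. The resulting idempotent of $L$ is the action of $e$. So the unit map is an equivalence whenever $e$ acts by an equivalence. This applies to all modules restricted from $B$. Hence restriction along $\pi$ is fully faithful on left modules in $\cM$, and its essential image consists of the modules on which $e$ acts by an equivalence. Algebra maps $X\to Y$ correspond to left $X$-module structures on $Y\in\cM$, and likewise for $B$ \cite[Section 4.7.1]{HA}. The claim follows by taking fibres over $Y\in\cM$.
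\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
The restriction of any map $\cP\to\cO$ is quasi-unital. So we must show that the fibre of \eqref{eq:main} over a quasi-unital $\varphi$ is contractible. The operad $\cO$ is a full suboperad of the presentably symmetric monoidal $\infty$-category $\cC$ of presheaves on $\Env(\cO)$, and replacing $\cO$ by $\cC$ does not change this fibre. Let $A$ be the $\cP^\nonu$-algebra in $\cC$ given by $\varphi$. By adjunction, the fibre is the space of maps of $\cP$-algebras $A_+\to B$ for which all the maps $A_c\to B_c$ are equivalences.

View $A_+$ as a map of operads $\cK\to\cA$; its value at $c$ is $(A_c)_+$. Form the pullback $\cK\times_\cA\Fun([1],\cA)$ along the source functor. Let $\cK'$ be its full suboperad on the pairs $(c,(A_c)_+\to B_c)$ for which $A_c\to B_c$ is an equivalence. The fibre in question is the space of sections of $\cK'\to\cK$, so it suffices to show that this map is an equivalence.

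It is essentially surjective, because an $E_1^\nonu$-algebra with a quasi-unit extends to an $E_1$-algebra \cite[5.4.4.5]{HA}. On spaces of operations, its fibre over $q\colon(c_1,\dots,c_k)\to c$ is the space of factorisations of the algebra map
\[\textstyle\bigotimes_i(A_{c_i})_+\xrightarrow{\ q\ }(A_c)_+\lra B_c\]
through $\bigotimes_iB_{c_i}$. For $k=0$ this space is clearly contractible. For $k\ge1$ the displayed map sends $e$ to $\varphi(q)(u_{c_1},\dots,u_{c_k})\simeq u_c$, which is the unit of $B_c$. So the space is contractible by Lemma~\ref{lem:epi}.
\end{proof}

\subsection{Groupoids of colours}\label{sec:framed}
The treatment of tangential structures in \cite[Section 2.1]{HKK} carries over to general operads. Let $\cP$ be a unital $\infty$-operad whose colours form an $\infty$-groupoid $X$. There is a canonical map $\cP\to X^\sqcup$ \cite[2.4.3.9]{HA}, and its pullback $\cP_x$ along $\{x\}^\sqcup\to X^\sqcup$ is a reduced operad.

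\begin{proposition}
The map \eqref{eq:main} for $\cP$ is the limit over $x\in X$ of the maps \eqref{eq:main} for $\cP_x$. In particular, it is $0$-coconnected, or an equivalence, if all of the latter are.
\end{proposition}

\begin{proof}
Since $X$ is an $\infty$-groupoid, $X\times\Fin_*\to X^\sqcup$ is an approximation in the sense of \cite[2.3.3.6]{HA}. For $\cG\in\{\cP,\cP^\nonu\}$, its pullback to $\cG$ is again an approximation \cite[2.3.3.9]{HA}, and it is an equivalence on colours. By \cite[2.3.3.23\,(1)]{HA}, maps $\cG\to\cO$ are thus the same as maps out of this pullback, which is the family of operads $(\cG_x)_{x\in X}$. So $\Map_\Op(\cG,\cO)\simeq\lim_{x\in X}\Map_\Op(\cG_x,\cO)$. Finally, $(\cP^\nonu)_x\simeq(\cP_x)^\nonu$.
\end{proof}

\end{document}
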